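\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{{\mathbb{C}}}
\def\T{{\mathbb{T}}}
\def\Zb{{\mathbb{Z}}}
\def\A{{\mathcal{A}}}
\def\F{{\mathcal{F}}}
\def\OO{{\mathcal{O}}}
\def\PP{{\mathcal{P}}}
\def\U{{\mathcal{U}}}
\def\Ot{\widetilde{O}}
\def\Ad{\operatorname{Ad}}
\def\id{\operatorname{id}}
\def\lspan{\operatorname{span}}
\def\dist{\operatorname{dist}}

\begin{document}

\title[Isomorphisms from $\OO_2\otimes\OO_2$ onto $\OO_2$]
{On the Optimal Regularity of Isomorphisms from $\OO_2\otimes\OO_2$ onto $\OO_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elliott proved that $\OO_2\otimes\OO_2$ is isomorphic to $\OO_2$, and Ara and Corti\~{n}as showed that no
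isomorphism identifies the two algebras of polynomials in the generators. In this paper we determine how close to
polynomial an isomorphism can be. We construct one for which the images of the four generators lie within
$m^{-1+o(1)}$ of polynomials of degree $m$, and we prove that for every isomorphism these distances have divergent
sum. Thus the critical exponent is exactly $1$. For unitaries $u$ in the core $\F_2$, the same exponent is the
threshold for finite dimensionality of the relative commutant $\lambda_u(\F_2)'\cap\OO_2$.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

How explicit can an endomorphism of a Cuntz algebra be, if its range has a large relative commutant? The extreme case
of this question concerns Elliott's isomorphism $\OO_2\otimes\OO_2\cong\OO_2$. Our main result gives the optimal power
rate at which such an isomorphism can be approximated by polynomials in the generators. The lower bound is obtained by
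averaging a Toeplitz projection. The upper bound comes from a quantitative intertwining argument, in which the degree
of a polynomial and the size of its gauge spectrum are tracked separately.

By a \emph{Cuntz family} we mean isometries $T_1,\ldots,T_n$, $n\geq2$, with $\sum_iT_iT_i^*=1$. For $n=2$ we speak of
a \emph{Cuntz pair}. Any Cuntz family generates a copy of the simple $C^*$-algebra $\OO_n$, \cite{Cun1}, whose
standard generators we denote $S_i$. For a word $\mu=\mu_1\cdots\mu_k$ of length $|\mu|=k$ we write
$T_\mu=T_{\mu_1}\cdots T_{\mu_k}$, and we put $P_\mu=S_\mu S_\mu^*$.

The gauge action is given by $\gamma_z(S_i)=zS_i$, $z\in\T$. Its fixed point algebra is the UHF-algebra $\F_n$, the
closed union of the matrix algebras $\F_n^m=\lspan\{S_\mu S_\nu^*:|\mu|=|\nu|=m\}$. We denote by $\tau$ the trace of
$\F_n$, and by $E:\OO_n\to\F_n$ the average over $\gamma$. An element $x$ is \emph{homogeneous of weight $e$} if
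$\gamma_z(x)=z^ex$ for all $z$.

The shift $\varphi(x)=\sum_iS_ixS_i^*$ satisfies $S_ix=\varphi(x)S_i$, and $\varphi^m(\OO_n)$ commutes with $\F_n^m$.
Unital endomorphisms of $\OO_n$ correspond to unitaries $u\in\U(\OO_n)$ through $\lambda_u(S_i)=uS_i$, \cite{Cun2}.
With
$$ u_0=1,\qquad u_j=u\varphi(u)\cdots\varphi^{j-1}(u), $$
we have $\lambda_u(S_\mu)=u_{|\mu|}S_\mu$.

The polynomials of \emph{degree} at most $m$ form the finite dimensional space
$$ \PP_m:=\lspan\{S_\mu S_\nu^*:|\mu|,|\nu|\leq m\}. $$
Clearly $\PP_m\PP_{m'}\subseteq\PP_{m+m'}$ and $E(\PP_m)=\PP_m\cap\F_n=\F_n^m$. We say that a polynomial has
\emph{drift} at most $d$ if it is a sum of homogeneous elements with weights in $[-d,d]$. The regularity of
$x\in\OO_n$ is measured by
$$ d_m(x):=\dist(x,\PP_m), $$
and we call $x$ a \emph{Dini} element if $\sum_md_m(x)<\infty$. All logarithms are to the base $2$.

\medskip
Much of the behaviour of $\lambda_u$ is controlled by relative commutants. If $\lambda_u$ preserves $\F_n$ and
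$\lambda_u(\F_n)'\cap\F_n$ is finite dimensional, then a detailed structure theory is available, due to Hayashi,
\cite{H}, and to Hayashi, Hong and Szyma\'{n}ski, \cite{HHS}. At the opposite end, Conti, R{\o}rdam and Szyma\'{n}ski
found a unitary $u\in\F_2$ such that $\lambda_u(\OO_2)'\cap\OO_2$ contains $\OO_2$, \cite[Section 3]{CRS}. They adapted
R{\o}rdam's proof of Elliott's theorem, \cite{R2}. That theorem also underlies the embedding and absorption theorems
of Kirchberg, \cite{KP}.

All these maps arise as limits of approximate intertwinings, with no control on the speed of convergence. The known
obstructions to explicit formulas are algebraic. Ara and Corti\~{n}as proved that the algebra
$L_2=\bigcup_m\PP_m\subseteq\OO_2$ is not isomorphic to $L_2\otimes L_2$, \cite{AC}. Brownlowe and S{\o}rensen ruled
out unital $*$-embeddings of $L_2\otimes L_2$ into $L_2$ with integer coefficients, \cite{BS}. We are not aware of any
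earlier estimate, from above or from below, on the regularity of Elliott's isomorphism.

We give nearly matching estimates from both sides. In Theorem \ref{main2} we construct an isomorphism
$\sigma:\OO_2\otimes\OO_2\to\OO_2$ such that
$$ d_m(\sigma(S_i\otimes1))+d_m(\sigma(1\otimes S_i))\leq m^{-1+o(1)},\qquad i=1,2. $$
In Theorem \ref{main1} we show that for \emph{every} isomorphism $\sigma$,
$$ \sum_m\max_id_m(\sigma(S_i\otimes1))=\infty. $$
The latter result holds for all isomorphisms $\OO_k\otimes B\to\OO_n$ with $B$ infinite dimensional. We also show that
the finiteness assumption of \cite{HHS} is automatic for Dini unitaries in $\F_n$ (Proposition \ref{core}), and that
it can fail at the rate $1/m$ (Example \ref{example}). Finally, Proposition \ref{nocore} answers a question left open
at the end of \cite[Section 3]{CRS}.

Several of our tools are quantitative forms of known ones. The use of fermionic wave packets to produce Rokhlin towers
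for the shift is due to Bratteli, Kishimoto, R{\o}rdam and St{\o}rmer, \cite{BKRS}. Solving cocycle equations along
such towers goes back to \cite{HO} and, for Cuntz algebras, to \cite{R1}. Our intertwining follows the pattern of
\cite{R2}. Factorizations through windows of the Fock space, as in Lemma \ref{factor}, are used in \cite{WZ}. The
summability condition in Theorem \ref{main1} is suggested by the role of the Macaev ideal in Voiculescu's work,
\cite{V}.

\section{The obstructions}

We start with a projection whose commutators with polynomials have controlled rank.

\begin{lem}\label{toeplitz}
There exist an irreducible representation $\OO_n\subseteq B(H)$ and a projection $\Pi\in B(H)$ of infinite rank and
corank, such that $[\Pi,x]$ has rank at most $2n^m$ for all $x\in\PP_m$. In particular, $[\Pi,x]$ is compact for all
$x\in\OO_n$.
\end{lem}
\begin{proof}
Let $H$ have an orthonormal basis $\{\delta_\xi\}$ indexed by the infinite words which are eventually equal to $1$,
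and let $S_i\delta_\xi=\delta_{i\xi}$. The vector $\delta_{1^\infty}$ is cyclic, and the projection onto it is the
strong limit of $S_1^jS_1^{*j}$. Hence the representation is irreducible.

Let $\Pi$ be the projection onto the closed span of the vectors $\delta_{\mu221^\infty}$, where $\mu$ runs over all
finite words. The range of $[\Pi,S_i]$ is contained in $\C\delta_{221^\infty}$. Thus for $|\mu|\leq m$ the range of
$[\Pi,S_\mu]$ is contained in $H_m:=\lspan\{\delta_{\alpha221^\infty}:|\alpha|<m\}$, and $\dim H_m\leq n^m$. Now
$$ [\Pi,S_\mu S_\nu^*]=[\Pi,S_\mu]S_\nu^*-S_\mu[\Pi,S_\nu]^*. $$
So for $x\in\PP_m$ the commutator $[\Pi,x]$ is the sum of an operator with range in $H_m$ and an operator vanishing
on $H_m^\perp$.
\end{proof}

This is enough for our first main result.

\begin{thm}\label{main1}
Let $2\leq k,n<\infty$, let $B$ be an infinite dimensional unital $C^*$-algebra, and let
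$\sigma:\OO_k\otimes B\to\OO_n$ be an isomorphism. Then
$$ \sum_{m}\max_{1\leq i\leq k}d_m(\sigma(S_i\otimes1))=\infty. $$
\end{thm}
\begin{proof}
Put $T_i:=\sigma(S_i\otimes1)$ and $\epsilon_m:=\max_id_m(T_i)$, and suppose that $\sum_m\epsilon_m<\infty$. We
identify $B$ with $\sigma(1\otimes B)$ and work in the representation of Lemma \ref{toeplitz}. Consider the unital
completely positive map
$$ \Psi(y):=\frac1k\sum_{i=1}^kT_i^*yT_i,\qquad y\in B(H). $$
On trace class operators, $k\Psi$ is the pre-adjoint of the endomorphism $x\mapsto\sum_iT_ixT_i^*$. Therefore
\begin{equation}\label{decay}
\|\Psi^j(y)\|\leq\|\Psi^j(y)\|_1\leq k^{-j}\|y\|_1 .
\end{equation}
In particular, $\|\Psi^j(y)\|\to0$ for every compact $y$.

The operator $K:=\Psi(\Pi)-\Pi=k^{-1}\sum_iT_i^*[\Pi,T_i]$ is compact. Choose $x_i\in\PP_m$ with
$\|T_i-x_i\|\leq\epsilon_m\leq1$. Then $K$ is within $2\epsilon_m$ of $k^{-1}\sum_iT_i^*[\Pi,x_i]$, an operator of norm
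at most $4$ and rank at most $2kn^m$. We take $m=\lfloor j/2n\rfloor$, so that $n^m\leq2^{j/2}$, and obtain from
(\ref{decay}) that
$$ \|\Psi^{j+1}(\Pi)-\Psi^j(\Pi)\|=\|\Psi^j(K)\|\leq8k\,2^{-j/2}+2\epsilon_{\lfloor j/2n\rfloor}. $$
The right-hand side is summable in $j$. Hence $\Psi^j(\Pi)$ converges in norm to a self-adjoint operator $Q$, and
$Q-\Pi$ is compact.

Each $b\in B$ commutes with all $T_i$ and $T_i^*$, so $[\Psi^j(\Pi),b]=\Psi^j([\Pi,b])\to0$. Thus $Q$ commutes with
$B$. It follows that $y:=[Q,T_i]$ is a compact operator commuting with $B$. If $y\neq0$, then an eigenspace of $y^*y$
carries a non-zero finite dimensional representation of $B$. This is impossible, since $B$ is simple and infinite
dimensional. So $Q$ commutes with each $T_i$ as well, and hence with $\OO_n$. By irreducibility $Q$ is a scalar. But
$\Pi$ is not a compact perturbation of a scalar, a contradiction.
\end{proof}

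Theorem \ref{main1} applies, for instance, to both absorption isomorphisms $\OO_2\otimes B\cong\OO_2$ (with $B$
infinite dimensional) and $\OO_n\otimes\OO_\infty\cong\OO_n$ of \cite{KP}. For unitaries in the core, the Dini
condition gives a stronger conclusion, with no assumption of a tensor factorization.

\begin{prop}\label{core}
If $u\in\U(\F_n)$ is a Dini element, then $\lambda_u(\F_n)'\cap\F_n$ and $\lambda_u(\F_n)'\cap\OO_n$ are finite
dimensional.
\end{prop}
\begin{proof}
Define a contraction $\beta$ on $\F_n$ by $\beta(x)=S_1^*u^*xuS_1$. Since $\Ad u\circ\varphi$ is an automorphism of
$\lambda_u(\F_n)'\cap\OO_n$, \cite[Proposition 2.3 and Lemma 2.4]{CRS}, the map $\beta$ acts on
$\lambda_u(\F_n)'\cap\F_n$ as its inverse. In particular, it is isometric there.

Let $x\in\F_n$ with $\|x\|\leq1$, and let $m\geq1$. Choose $x',u'\in\F_n^m$ at distances $d_m(x)$ and $d_m(u)$ from $x$
and $u$. Both have norm at most $2$, and $S_1^*u'^*x'u'S_1\in\F_n^{m-1}$. Hence
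$d_{m-1}(\beta(x))\leq d_m(x)+6d_m(u)$, and by iteration
$$ d_m(\beta^j(x))\leq d_{m+j}(x)+6\sum_{l>m}d_l(u). $$
Fix $m$ such that the last term is less than $1/4$. Let $Y$ be a finite dimensional subspace of
$\lambda_u(\F_n)'\cap\F_n$. For large $j$, every unit vector of $\beta^j(Y)$ is at distance less than $1/2$ from
$\F_n^m$. Then a conditional expectation onto $\F_n^m$ is injective on $\beta^j(Y)$, and so $\dim Y\leq n^{2m}$.

This proves the first claim. By \cite{H} (see \cite[Section 2]{HHS}), finite dimensionality of
$\lambda_u(\F_n)'\cap\F_n$ implies that of $\lambda_u(\F_n)'\cap\OO_n$.
\end{proof}

For the rest of the paper we use the following \textbf{standing notation}:
$$ \A:=\OO_2\otimes\OO_2,\qquad s_i:=S_i\otimes1,\qquad t_i:=1\otimes S_i,\qquad \A_m:=\PP_m\otimes\PP_m. $$
We identify $\OO_2$ with $\OO_2\otimes1$, so that $\PP_m$ and $\F^m:=\F_2^m$ are subspaces of $\A$. The shift is
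extended to $\A$ by $\varphi(x)=\sum_is_ixs_i^*$. Thus $\varphi(t_i)=t_i$, and $\varphi^m(\A)$ commutes with $\F^m$.

It is asked in \cite{CRS} whether Elliott's isomorphism can be chosen to respect the cores. It cannot.

\begin{prop}\label{nocore}
No isomorphism $\sigma:\A\to\OO_2$ maps $\F_2\otimes\F_2$ into $\F_2$.
\end{prop}
\begin{proof}
Suppose that $\sigma$ does. The action $\beta_z:=\sigma^{-1}\gamma_z\sigma$ fixes $G:=\F_2\otimes\F_2$ pointwise, and
its fixed point algebra $B$ is UHF. Since $\F_2'\cap\OO_2=\C1$, slicing shows that $G'\cap\A=\C1$. The element
$s_1^*\beta_z(s_1)$ commutes with $G$, and so it is a scalar. As $s_is_1^*\in G$, it follows that $\beta_z$ multiplies
$s_1$ and $s_2$ by this scalar. The same applies to $t_1$ and $t_2$. Hence
$\beta_z=\gamma_{z^p}\otimes\gamma_{z^q}$ for some $(p,q)\in\Zb^2\setminus\{0\}$.

If $pq\leq0$, then $B$ contains the non-unitary isometry $s_1^{|q|}t_1^{|p|}$, which is impossible. If $pq>0$, then
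$B$ contains $s_1^{|q|}(t_1^*)^{|p|}$. Its initial and final projections have traces $2^{-|p|}$ and $2^{-|q|}$, so
$p=q$. Thus $B$ is generated by $G$ and the unitary $\sum_it_is_i^*$, which normalizes $G$. It is the crossed product
$G\rtimes\Zb$, with dual action $\id\otimes\gamma$. The class $[1]\in K_0(G)$ is non-zero and invariant, so the
Pimsner--Voiculescu sequence gives $K_1(B)\neq0$. This is again a contradiction.
\end{proof}

\section{The absorbing unitaries}

The aim of this section is to find unitaries in $\A$ of degree about $N$ which commute with $s_i$ and move $t_i$ into
$\OO_2\otimes1$, both up to an error of about $1/N$.

Throughout, $N\geq4$ is a power of $2$, and $C$ denotes absolute constants. We write $f=\Ot(g)$ if $f\leq g\log^cN$,
with $c$ independent of $N$ and of all other parameters. We write $x\approx x'$ if $\|x-x'\|=\Ot(1/N)$.

\begin{lem}\label{qubit}
For each $\zeta\in\T$ and each integer $L\geq2$, there exist $b\in\F^{2L}$ and $\theta\in\U(\F^{2L+1})$ such that
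$$ b^2=0,\qquad b^*b+bb^*=1,\qquad \theta\varphi(b)\theta^*=\zeta b,\qquad \|\theta-1\|\leq C/L. $$
\end{lem}
\begin{proof}
Let $Z=P_1-P_2$. The elements $a_p:=Z\varphi(Z)\cdots\varphi^{p-2}(Z)\varphi^{p-1}(S_1S_2^*)\in\F^p$, $p\geq1$, satisfy
the canonical anticommutation relations. Hence $a(f):=\sum_pf(p)a_p$ has norm $\|f\|_2$ for every finitely supported
$f$. Moreover $\varphi(a(f))=Za(Rf)=a(Rf)Z$, where $R$ is the right shift on sequences.

For $1\leq p\leq L$ put $f(p)=(2/L)^{1/2}\sin(\pi p/L)$ and $h(L+p)=\zeta^{-p}f(p)$, and let $f$ and $h$ vanish
elsewhere. These are orthogonal unit vectors, and both $\|Rf-f\|_2$ and $\|Rh-\zeta h\|_2$ are at most $\sqrt2\pi/L$.
The element $a(f)+a(f)^*$ is a self-adjoint unitary anticommuting with $a(h)$. Therefore
$$ b:=(a(f)+a(f)^*)\,a(h) $$
satisfies the first two identities. Since $\varphi(b)=(a(Rf)+a(Rf)^*)a(Rh)$, we have
$\|\varphi(b)-\zeta b\|\leq C/L$. So $\varphi(b)$ and $\zeta b$ generate two unital systems of $2\times2$ matrix units
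in $\F^{2L+1}$ at distance at most $C/L$. By the standard perturbation lemma for matrix units, they are conjugate by a
unitary $\theta$ as required.
\end{proof}

\begin{lem}\label{towers}
Let $M:=(2N+1)\log N$. There exist projections $e_j\in\F^M$, $j\in\Zb/N\Zb$, with sum $1$, and a unitary
$\theta\in\F^M$ such that $\theta\approx1$ and $\theta\varphi(e_j)\theta^*=e_{j+1}$ for all $j$.
\end{lem}
\begin{proof}
For $l=1,\ldots,\log N$, apply Lemma \ref{qubit} with $L=N$ and $\zeta=\zeta_l:=\exp(2\pi i2^{-l})$. Let $b_l$ and
$\theta_l$ be the images of the resulting elements under $\varphi^{(l-1)(2N+1)}$. Then $b_l$, $\varphi(b_l)$ and
$\theta_l$ lie in $\varphi^{(l-1)(2N+1)}(\F^{2N+1})$, and these subalgebras of $\F^M$ commute with each other. Hence
$\theta:=\prod_l\theta_l$ satisfies $\theta\approx1$ and $\theta\varphi(b_l)\theta^*=\zeta_lb_l$.

The elements $b_l$ generate a copy of $M_N(\C)$, on which $\Ad\theta\circ\varphi$ is implemented by
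$\prod_l(\zeta_lb_lb_l^*+b_l^*b_l)$. This matrix has each $N$-th root of unity as a simple eigenvalue. So it is a
cyclic permutation matrix in a suitable orthonormal basis, and we let $e_j$ be the corresponding minimal projections.
\end{proof}

We keep $M$, $e_j$ and $\theta$ as in Lemma \ref{towers}. Note that
\begin{equation}\label{sum}
(x_0,\ldots,x_{N-1})\longmapsto\sum_{j=0}^{N-1}e_j\varphi^M(x_j)
\end{equation}
is a unital $*$-homomorphism from $\A^N$ to $\A$. In particular, it is contractive.

\begin{lem}\label{glue}
Let $u\in\U(\A)$, and let $v:[0,1]\to\U(\A)$ be a path with Lipschitz constant at most $C$ such that
$v(0)=u_N\varphi^N(v(1))$. Then the unitary
$$ z:=u_M\sum_{j=0}^{N-1}e_j\varphi^M\big(u_j\varphi^j(v(j/N))\big) $$
satisfies $u\varphi(z)\approx z$.
\end{lem}
\begin{proof}
Put $x_j:=u_j\varphi^j(v(j/N))$ for $0\leq j\leq N$. Then $x_N=x_0$ and $\|u\varphi(x_j)-x_{j+1}\|\leq C/N$. Since
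$\theta$ commutes with $\varphi^{M+1}(\A)$, we have
$$ \varphi\Big(\sum_je_j\varphi^M(x_j)\Big)=\theta^*\Big(\sum_je_{j+1}\varphi^{M+1}(x_j)\Big)\theta
\approx\sum_je_{j+1}\varphi^{M+1}(x_j). $$
Using $u\varphi(u_M)=u_M\varphi^M(u)$ and (\ref{sum}), we get
$$ u\varphi(z)\approx u_M\sum_je_{j+1}\varphi^M(u\varphi(x_j))\approx u_M\sum_je_{j+1}\varphi^M(x_{j+1})=z.
\qedhere $$
\end{proof}

\begin{cor}\label{graded}
\begin{enumerate}
\item[(i)] For each $g\in\U(\F^r)$ there is $z\in\U(\F^{r+2N+M})$ with $g\varphi(z)\approx z$.
\item[(ii)] There is a Cuntz pair $a_1,a_2\in\PP_m$, $m=\Ot(N)$, with $\varphi(a_i)\approx a_i$.
\end{enumerate}
\end{cor}
\begin{proof}
For (i), join $g_N$ to $1$ inside $\U(\F^{r+N})$ by a path with Lipschitz constant at most $\pi$, and apply Lemma
\ref{glue}. For (ii), apply (i) to the self-adjoint unitary $g=\sum_{i,j}s_is_js_i^*s_j^*$, which satisfies
$\varphi(s_i)=gs_i$. With $a_i:=z^*s_i$ we get $\varphi(a_i)=(g\varphi(z))^*s_i\approx a_i$.
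\end{proof}

Next we need a way of estimating commutators with polynomials which loses only one factor of the degree. Fix integers
$1\leq d\leq D$, and let $L\in\{d,2d\}$. For a Cuntz pair $T$, let $V_L(T)$ be the column with entries
$$ L^{-1/2}T_\mu^*,\qquad D\leq|\mu|<D+L. $$
This column is an isometry. Since $x's_\mu^*=s_\mu^*\varphi^{|\mu|}(x')$, for all $x,x'\in\A$ we have
\begin{equation}\label{column}
\|V_L(s)x-x'V_L(s)\|\leq\max_{D\leq l<D+L}\|x-\varphi^l(x')\|.
\end{equation}

\begin{lem}\label{factor}
There exist unital completely positive maps $\Theta_L$ from $\OO_2$ to scalar matrices such that every $x\in\PP_D$ of
drift at most $d$ satisfies
$$ x=2\,V_{2d}(S)^*\Theta_{2d}(x)V_{2d}(S)-V_d(S)^*\Theta_d(x)V_d(S). $$
\end{lem}
\begin{proof}
Let $\omega=\tau\circ E$, and let $\Theta_L(x)$ be the matrix with entries $\omega(S_\mu^*xS_\nu)$, where
$D\leq|\mu|,|\nu|<D+L$. This map is completely positive, and it is unital because
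$\omega(S_\mu^*S_\nu)=\delta_{\mu\nu}$.

Let $x\in\PP_D$ be homogeneous of weight $e$, with $|e|\leq d$. The $(\mu,\nu)$ entry of $\Theta_L(x)$ vanishes unless
$|\mu|-|\nu|=e$. In that case $S_\mu^*xS_\nu$ is a scalar, equal to this entry. Summation over all $\mu$ and $\nu$ with
one such pair of lengths gives $\sum S_\mu S_\mu^*xS_\nu S_\nu^*=x$, and there are $L-|e|$ pairs of lengths. Hence
$V_L(S)^*\Theta_L(x)V_L(S)=(1-|e|/L)x$. It remains to note that $2(1-|e|/2d)-(1-|e|/d)=1$.
\end{proof}

Not all of our unitaries will be polynomials, so we introduce the following notion. Consider a bounded family of
elements $x\in\A$, each attached to a value of $N$. We call the family \emph{local} if there is a constant $c$ such
that
$$ \dist(x,\A_m)\leq\eta\qquad\text{whenever }0<\eta\leq1\text{ and }m\geq N\log^c(N/\eta). $$
Bounded families in $\A_m$, $m=\Ot(N)$, are local.

\begin{lem}\label{local}
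Locality is preserved by adjoints, by sums and products of a bounded number of terms, by $\varphi^r$ with $r=\Ot(N)$,
and by the map (\ref{sum}). If $x$ is local and $\|1-x^*x\|\leq1/2$, then $x(x^*x)^{-1/2}$ is local.
\end{lem}
\begin{proof}
The first statement follows from $\A_m\A_{m'}\subseteq\A_{m+m'}$, $\varphi(\A_m)\subseteq\A_{m+1}$ and contractivity
of (\ref{sum}). For the second, we use the binomial series
\begin{equation}\label{series}
x(x^*x)^{-1/2}=x\sum_{j\geq0}c_j(1-x^*x)^j,\qquad0<c_j\leq1.
\end{equation}
Truncation after $O(\log(2/\eta))$ terms changes the sum by at most $\eta/2$. The truncated series is uniformly
Lipschitz on the set $\|1-x^*x\|\leq3/4$. So replacing $x$ by a polynomial within $\eta/C$ of it causes a further
change of at most $\eta/2$. The degree of the result is $O(\log(2/\eta))$ times the degree of this polynomial.
\end{proof}

The following lemma is where the vanishing of the $K$-theory of $\OO_2$ enters.

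\begin{lem}\label{homotopy}
Let $y$ run over a local family of unitaries in $\A$. Then there exist paths $h:[0,1]\to\U(\A)$ from $y$ to $1$, with
Lipschitz constant at most $C$, whose values form a local family and satisfy
$$ \|[h(\xi),t_i]\|\leq C\|[y,t_i]\|,\qquad\xi\in[0,1],\ i=1,2. $$
\end{lem}
\begin{proof}
We first check that the canonical unitary $Y\in C(\T)\otimes1$ is homotopic to $1$ in $\U(C(\T)\otimes\OO_2)$. For a
projection $p\in\OO_2$ put $f_p=Yp+1-p$. Each of $P_1$, $P_{11}$, $P_{12}$ is orthogonal and equivalent to $P_2$, hence
conjugate to it by a self-adjoint unitary. So the four unitaries $f_{P_1}$, $f_{P_{11}}$, $f_{P_{12}}$, $f_{P_2}$ are
homotopic to each other. As $f_{P_1}=f_{P_{11}}f_{P_{12}}$, they are homotopic to $1$, and so is $Y=f_{P_1}f_{P_2}$.

Approximating this homotopy, we obtain a piecewise linear path $p_\xi$ of non-commutative $*$-polynomials in three
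variables, such that $p_0$ is the first variable, $p_1=1$, and $p_\xi(Y,S_1,S_2)$ is always within $1/10$ of a unitary.
We claim that there is $0<\delta\leq1$ with the following property. If $y$ is a unitary and $a_1,a_2$ is a Cuntz pair
in $\A$ with $\|[y,a_i]\|\leq\delta$, then $x=p_\xi(y,a_1,a_2)$ satisfies
$$ \|1-x^*x\|\leq1/2,\qquad\|1-xx^*\|\leq1/2. $$
Indeed, a sequence of counterexamples with $\delta\to0$ and $\xi$ convergent would give a homomorphism from
$C(\T)\otimes\OO_2$ to $\ell^\infty(\A)/c_0(\A)$ contradicting the choice of $p_\xi$.

Now let $y$ belong to the given family. Choose $x\in\A_D$, $D=\Ot(N)$, with $\|x-y\|\leq\delta/4$. We apply Corollary
\ref{graded}(ii), with $N$ replaced by a sufficiently large $N'=\Ot(N)$. This gives a Cuntz pair
$a_1,a_2\in\OO_2\otimes1$ of degree $\Ot(N)$ such that $\|\varphi(a_i)-a_i\|\leq\epsilon:=\delta/(72D)$. By Lemma
\ref{factor} with $d=D$, applied in the first tensor factor, $x$ is a combination with coefficients $2$ and $-1$ of
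two elements $V_L(s)^*c\,V_L(s)$. Here $c$ is a matrix over $1\otimes\OO_2$ with $\|c\|\leq\|x\|\leq2$. The entries of
$c$ commute with $a_i$, and by (\ref{column}) both $a_i$ and $a_i^*$ commute with $V_L(s)$ up to $3D\epsilon$. Hence
$\|[x,a_i]\|\leq18D\epsilon\|x\|\leq\delta/2$, and so $\|[y,a_i]\|\leq\delta$.

Let $h(\xi)$ be the unitary part of $p_\xi(y,a_1,a_2)$. It is local by Lemma \ref{local}. The Lipschitz bound and the
commutator bound follow termwise from (\ref{series}), because $t_i$ commutes with $a_1$, $a_2$ and their adjoints.
\end{proof}

We can now construct the unitaries announced at the beginning of this section.

\begin{prop}\label{onestep}
For each $N$ there exist unitaries $w\in\A$ and $g\in\F^r$, $r=\Ot(N)$, such that the $w$ form a local family and
$$ \varphi(w)\approx w,\qquad t_iw\approx wgs_i,\quad i=1,2. $$
\end{prop}
\begin{proof}
\emph{Step 1.} The unitary $u:=\sum_it_is_i^*$ satisfies $us_i=t_i$ and $u_j=\sum_{|\mu|=j}t_\mu s_\mu^*\in\A_j$. Lemma
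\ref{homotopy} gives a path from $u_N$ to $1$. Inserting it into Lemma \ref{glue}, we get a local unitary $z$ with
$u\varphi(z)\approx z$. Thus
\begin{equation}\label{flip}
t_iz=u\varphi(z)s_i\approx zs_i,\qquad t_i\varphi^N(z)\approx\varphi^N(z)\varphi^N(s_i),
\end{equation}
where the second relation is the image of the first under $\varphi^N$.

\smallskip\noindent
\emph{Step 2.} We have $\varphi^N(s_i)=g's_i$ for a unitary $g'\in\F^{N+1}$. By Corollary \ref{graded}(i) there is a
unitary $q\in\F^{m}$, $m=\Ot(N)$, with $\varphi^N(s_i)q=g'\varphi(q)s_i\approx qs_i$. Together with (\ref{flip}), this
shows that the local unitary
$$ y:=\varphi^N(z)\,q\,z^* $$
satisfies $t_iy\approx yt_i$. Let $h$ be the path from $y$ to $1$ given by Lemma \ref{homotopy}. Let $q(\xi)$ be a path
from $1$ to $q$ in $\U(\F^m)$ with Lipschitz constant at most $\pi$. Define
$$ v(\xi):=\begin{cases}\varphi^N(z)\,q(2\xi),&0\leq\xi\leq1/2,\\ h(2\xi-1)\,z,&1/2\leq\xi\leq1.\end{cases} $$
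This is a path of local unitaries with Lipschitz constant at most $C$, and $v(0)=\varphi^N(z)=\varphi^N(v(1))$. By
(\ref{flip}),
\begin{equation}\label{along}
t_iv(\xi)\approx v(\xi)T_i(\xi),
\end{equation}
where $T_i(\xi)=q(2\xi)^*\varphi^N(s_i)q(2\xi)$ for $\xi\leq1/2$ and $T_i(\xi)=s_i$ for $\xi>1/2$. In both cases
$T_1(\xi),T_2(\xi)$ is a Cuntz pair of polynomials in $\OO_2\otimes1$, homogeneous of weight $1$ and of degree
$\Ot(N)$.

\smallskip\noindent
\emph{Step 3.} Put
$$ w:=\sum_{j=0}^{N-1}e_j\varphi^{M+j}(v(j/N)),\qquad T_i:=\sum_{j=0}^{N-1}e_j\varphi^{M+j}(T_i(j/N)). $$
Then $w$ is local, and $\varphi(w)\approx w$ by Lemma \ref{glue} for the trivial unitary $1$. Since $t_i$ is fixed by
$\varphi$ and commutes with each $e_j$, (\ref{sum}) and (\ref{along}) give $t_iw\approx wT_i$. Finally, $T_1,T_2$ is
again a Cuntz pair of polynomials in $\OO_2\otimes1$ of weight $1$ and degree $\Ot(N)$. So $g:=\sum_iT_is_i^*$ is a
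unitary in $\F^r$, $r=\Ot(N)$, and $T_i=gs_i$.
\end{proof}

\section{The isomorphism and an example}

We will conjugate successively by the unitaries of Proposition \ref{onestep}. An element absorbed into
$\OO_2\otimes1$ at one stage acquires a large degree, and estimating the later errors by this degree would be too
wasteful. The next lemma shows that its drift stays small, and that only the drift matters afterwards.

\begin{lem}\label{absorb}
Let $w\in\U(\A)$ and $g\in\U(\F^r)$ satisfy $\|\varphi(w)-w\|\leq\epsilon$ and $\|t_iw-wgs_i\|\leq\epsilon$, $i=1,2$.
Let $D\geq1$ be an integer, and put $\hat w:=\varphi^{3D}(w)$.
\begin{enumerate}
\item[(i)] If $x\in\PP_D$ has drift at most $d$, where $1\leq d\leq D$, then
$$ \|\hat w^*x\hat w-x\|\leq12\,d\,\epsilon\|x\|. $$
\item[(ii)] If $x\in\A_D$, then there is $x'\in\PP_{2r+18D}$ of drift at most $4D$ such that
$$ \|x'\|\leq9\|x\|,\qquad\|\hat w^*x\hat w-x'\|\leq126\,D\,\epsilon\|x\|. $$
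\end{enumerate}
\end{lem}
\begin{proof}
Put $w':=\varphi^{2D}(w)$. For $D\leq l<D+L$ we have $\|\hat w-\varphi^l(w')\|\leq L\epsilon$. So (\ref{column}) gives
\begin{equation}\label{sside}
\|V_L(s)\hat w-w'V_L(s)\|\leq L\epsilon.
\end{equation}

\noindent
Ad (i). A scalar matrix $c$ commutes with $w'$. By (\ref{sside}), conjugation by $\hat w$ therefore changes
$V_L(s)^*c\,V_L(s)$ by at most $2L\epsilon\|c\|$, where $L\leq2d$. The claim follows from Lemma \ref{factor}.

\smallskip\noindent
Ad (ii). Apply Lemma \ref{factor} with $d=D$ in both tensor factors. It expresses $x$ as a combination of four
elements $V^*cV$, with coefficients of total absolute value $9$. Here $c=(\Theta_L\otimes\Theta_{L'})(x)$ is a scalar
matrix with $\|c\|\leq\|x\|$, and $V$ is the column with entries $(LL')^{-1/2}s_\mu^*t_\nu^*$, for
$L,L'\in\{D,2D\}$. Put $T_i:=\varphi^{3D}(gs_i)$, and let $V'$ be the column with entries
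$(LL')^{-1/2}s_\mu^*T_\nu^*$. It is an isometry. Let $x'$ be the same combination of the elements $V'^*cV'$. Then
$\|x'\|\leq9\|x\|$.

The rows $\mathbf t=(t_1,t_2)$ and $\mathbf T=(T_1,T_2)$ are unitary, and
$\|\mathbf t\hat w-\hat w\mathbf T\|\leq\sqrt2\epsilon$. Hence
$\|\mathbf t^*\hat w-\hat w\mathbf T^*\|\leq\sqrt2\epsilon$. Iterating this fewer than $3D$ times, we get
$\|V_{L'}(t)\hat w-\hat wV_{L'}(T)\|\leq5D\epsilon$. Together with (\ref{sside}), this yields
$\|V\hat w-w'V'\|\leq7D\epsilon$. Thus $\|\hat w^*V^*cV\hat w-V'^*cV'\|\leq14D\epsilon\|x\|$, which gives the required
estimate.

Finally, $x'$ is a linear combination of the elements $T_\nu s_\mu s_{\mu'}^*T_{\nu'}^*$, where all four words have
length in $[D,3D)$. These elements are homogeneous, with weights in $[-4D,4D]$. We have $T_i=\hat gs_i$ with
$\hat g\in\U(\F^{r+3D+2})$. Hence $T_\nu=\hat g_{|\nu|}s_\nu$ with $\hat g_{|\nu|}\in\F^{r+6D}$, and so
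$x'\in\PP_{2r+18D}$.
\end{proof}

We have now everything needed for our second main result.

\begin{thm}\label{main2}
There exist an isomorphism $\sigma:\OO_2\otimes\OO_2\to\OO_2$ and a constant $C$ such that, for $i=1,2$ and $m\geq4$,
each of the numbers
$$ d_m(\sigma(S_i\otimes1)),\qquad d_m(\sigma(1\otimes S_i)),\qquad\dist(\sigma^{-1}(S_i),\PP_m\otimes\PP_m) $$
is at most
$$ \frac1m\exp\big(C\sqrt{\log m}\,\log\log m\big). $$
\end{thm}
\begin{proof}
For $k\geq2$ put $N_k:=2^{k^2}$. Let $w^{(k)}$ and $g^{(k)}\in\F^{r_k}$ be given by Proposition \ref{onestep} for
$N=N_k$. There is a positive integer $c$ with the following properties for all $k\geq2$.
\begin{enumerate}
\item[(a)] We have $r_k\leq k^cN_k$, and $w^{(k)}$, $g^{(k)}$ satisfy the hypothesis of Lemma \ref{absorb} with
$\epsilon=\epsilon_k:=k^c/N_k$.
\item[(b)] Let $W$ be a product of at most $k$ unitaries $\varphi^j(w^{(l)})$, with $l\leq k$ and $j\leq3N_l$. Then
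for $a\in\{s_1,s_2,t_1,t_2\}$, both $W^*aW$ and $WaW^*$ are within $1/N_{k+1}$ of $\A_{k^cN_k}$.
\end{enumerate}
Indeed, (a) holds because $\log N_k=k^2$. For (b), take $\eta=1/(10kN_{k+1})$, so that $\log(N_l/\eta)=O(k^2)$. By
locality, each factor of $W$ is within $\eta$ of a polynomial of degree $k^{O(1)}N_k$. These approximations change
$W^*aW$ and $WaW^*$ by at most $(1+\eta)^{2k}-1\leq1/N_{k+1}$.

Put $D_k:=20k^cN_k$, and fix $k_0\geq2$ such that $D_k\leq N_{k+1}$ for all $k\geq k_0$. For such $k$ we have
\begin{equation}\label{degrees}
4D_k\leq D_{k+1},\qquad2r_{k+1}+18D_k\leq D_{k+1}.
\end{equation}
Define unitaries $W_k$ and an increasing sequence of numbers $\Lambda_k$, $k\geq k_0$, by $W_{k_0}=1$,
$\Lambda_{k_0}=D_{k_0}$ and
$$ W_{k+1}:=W_k\,\varphi^{3D_k}(w^{(k+1)}),\qquad\Lambda_{k+1}:=24000\,(k+1)^{2c+1}\Lambda_k. $$
Thus $\Lambda_k=\exp(O(k\log k))$, and (b) applies to $W_k$.

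Fix $a\in\{s_1,s_2,t_1,t_2\}$. We construct inductively elements $x_l\in\PP_{D_l}\subseteq\OO_2\otimes1$, $l>k_0$, of
drift at most $4D_{l-1}$, such that
\begin{equation}\label{induction}
W_k^*aW_k=\sum_{l=k_0+1}^kx_l+\rho_k,\qquad\|x_l\|\leq\frac{18\Lambda_{l-1}}{D_{l-1}},\qquad
\|\rho_k\|\leq\frac{\Lambda_k}{D_k}.
\end{equation}
For $k=k_0$ this holds with $\rho_{k_0}=a$. Suppose it holds for $k$. By (b), there is $p\in\A_{D_k}$ with
$\|\rho_k-p\|\leq1/N_{k+1}$, and then $\|p\|\leq2\Lambda_k/D_k$. We use Lemma \ref{absorb} with $w=w^{(k+1)}$ and
$D=D_k$, so that $W_{k+1}=W_k\hat w$. Let $x_{k+1}$ be the element associated with $p$ in part (ii) of that lemma. It
has the required norm and drift, and it lies in $\PP_{D_{k+1}}$ by (\ref{degrees}). The new remainder is
$$ \rho_{k+1}=\sum_{l=k_0+1}^k(\hat w^*x_l\hat w-x_l)+(\hat w^*p\hat w-x_{k+1})+\hat w^*(\rho_k-p)\hat w. $$
By Lemma \ref{absorb}(i), each term of the first sum has norm at most $12\cdot4\cdot18\,\epsilon_{k+1}\Lambda_{l-1}$. By
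part (ii), the middle term has norm at most $252\,\epsilon_{k+1}\Lambda_k$. The last term has norm at most
$\epsilon_{k+1}$. Since $\epsilon_{k+1}D_{k+1}=20(k+1)^{2c}$, we obtain
$$ \|\rho_{k+1}\|\leq1200\,k\,\epsilon_{k+1}\Lambda_k\leq\Lambda_{k+1}/D_{k+1}. $$
This completes the induction.

It follows from (\ref{induction}) that $W_k^*aW_k$ converges to $\sum_lx_l\in\OO_2\otimes1$. As the four elements $a$
generate $\A$, the automorphisms $\Ad W_k^*$ converge pointwise to an isometric $*$-homomorphism
$\sigma:\A\to\OO_2\otimes1=\OO_2$. If $D_k\leq m<D_{k+1}$, then
$$ d_m(\sigma(a))\leq\sum_{l>k}\|x_l\|\leq18\sum_{l\geq k}\frac{\Lambda_l}{D_l}\leq2^{-k^2}\exp(O(k\log k)). $$
For such $m$ we also have $m\leq2^{k^2}\exp(O(k))$ and $k\leq\sqrt{\log m}$. This proves the asserted bound for
$\sigma(a)$. The finitely many $m<D_{k_0}$ are covered by enlarging $C$.

It remains to show that $\sigma$ is onto. With $\hat w$ as above, we have
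$$ \|W_{k+1}s_iW_{k+1}^*-W_ks_iW_k^*\|=\|\hat ws_i-s_i\hat w\|\leq\|\hat w-\varphi(\hat w)\|\leq\epsilon_{k+1}. $$
So $W_ks_iW_k^*$ converges to some $s_i'\in\A$. Then $\|W_k^*s_i'W_k-s_i\|\to0$, that is, $\sigma(s_i')=S_i$. Hence
$\sigma$ is an isomorphism. By (b), for $D_k\leq m<D_{k+1}$ we have
$$ \dist(s_i',\A_m)\leq\frac1{N_{k+1}}+\sum_{l>k}\epsilon_l=O(2^{-k^2}), $$
which gives the bound for $\sigma^{-1}(S_i)$.
\end{proof}

Theorems \ref{main1} and \ref{main2} together identify the critical exponent. In the language of endomorphisms, the
result reads as follows.

\begin{cor}\label{exponent}
There exist $u,v\in\U(\OO_2)$ such that the ranges of $\lambda_u$ and $\lambda_v$ commute and together generate
$\OO_2$, and
$$ d_m(u)+d_m(v)=O(m^{-\alpha})\qquad\text{for every }\alpha<1. $$
For any two unitaries $u,v$ such that the ranges of $\lambda_u$ and $\lambda_v$ commute and generate $\OO_2$, neither
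$u$ nor $v$ is a Dini element. In particular, no exponent $\alpha>1$ is possible.
\end{cor}
\begin{proof}
Since $\OO_2$ is simple and nuclear, such pairs $u,v$ correspond to isomorphisms $\sigma:\A\to\OO_2$ through
$\sigma(s_i)=uS_i$ and $\sigma(t_i)=vS_i$. We have $d_{m+1}(uS_i)\leq d_m(u)$ and $d_{m+1}(u)\leq\sum_id_m(uS_i)$, and
likewise for $v$. Now apply the two theorems.
\end{proof}

The same exponent is critical in Proposition \ref{core}, as the following example shows.

\begin{ex}\label{example}
For $l\geq1$ put $m_l:=\sum_{1\leq j<l}(2^{j+1}+1)$. Apply Lemma \ref{qubit} with $\zeta=1$ and $L=2^l$, and let $b_l$
and $\theta_l$ be the images of the resulting elements under $\varphi^{m_l}$. The triples
$b_l,\varphi(b_l),\theta_l$ lie in mutually commuting subalgebras of $\F_2$, and $\|\theta_l-1\|\leq C2^{-l}$. Hence
$$ u:=\prod_{l\geq1}\theta_l $$
converges in $\U(\F_2)$. Its $l$-th partial product lies in $\F^{m_{l+1}}$, and $m_{l+1}\leq2^{l+3}$. Therefore
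$d_m(u)=O(1/m)$.

On the other hand, $u\varphi(b_l)u^*=b_l$, so $b_l$ and $b_l^*$ commute with $uS_1$ and $uS_2$. The elements $b_l$
generate a UHF-algebra of type $2^\infty$. It is contained in $\lambda_u(\OO_2)'\cap\F_2$, and thus in
$\lambda_u(\F_2)'\cap\F_2$.
\hfill$\Box$
\end{ex}

\begin{remark}
Three points are not settled by the above. We do not know whether the factor $m^{o(1)}$ in Theorem \ref{main2} can be
removed. The lower bound concerns $\sigma$ and says nothing about $\sigma^{-1}$. Finally, for embeddings of
$\OO_2\otimes\OO_2$ into $\OO_2$ which are not onto, we have excluded a Dini unitary $u$ only when $u\in\F_2$.
\end{remark}

\end{document}
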